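# Intertwining of semisimple characters in SL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field of arbitrary residual characteristic $p$, and let $G'$ be a closed subgroup of $\mathrm{GL}_n(F)$ containing $\mathrm{SL}_n(F)$. We determine when the restrictions of two semisimple characters intertwine in $G'$, and deduce that intertwining is an equivalence relation. We also find the blocks of $G'$ over $\overline{\mathbb Z}[1/p]$. They correspond to the intertwining classes of certain refinements of the restricted characters.

Fix a non-Archimedean local field $F$, of any characteristic and with residual characteristic $p$, and put $G=\mathrm{GL}_n(F)$. Bushnell and Henniart [5] showed that endo-equivalence is the exact condition for two simple characters to intertwine in $G$. Kurinczuk, Skodlerack and Stevens [14] extended this to semisimple characters. Such a character $\theta$ has an *endo-parameter* $t(\theta)$, a formal sum of endo-classes, which is a complete invariant for intertwining. They also treat classical groups when $p\neq2$, and Skodlerack [17] treats the inner forms of $G$. We solve the same problem for $\mathrm{SL}_n(F)$ and for all intermediate groups, with no condition on $p$.

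Let $\Delta$ be a closed subgroup of $F^\times$ and set $G'=\det^{-1}(\Delta)$. Let $X$ be the group of smooth characters of $F^\times/\Delta$, viewed as characters of $G$ via $\det$. It acts on endo-parameters by twisting, and we write $[t]$ for the orbit of $t$. A semisimple character $\theta$ is defined on a compact open subgroup $H_\theta$ of $G$. We denote by $\theta'$ its restriction to $H_\theta\cap G'$, and by $I_G(\theta)$ its intertwining set.

A second invariant is needed in $G'$. Let $U$ be the upper triangular unipotent subgroup of $G$. Fix a non-trivial smooth character $\psi_F$ of $F$ and put $\psi(u)=\psi_F(\sum u_{i,i+1})$. For $x\in G$, let $\psi_x$ be the character $xux^{-1}\mapsto\psi(u)$ of $xUx^{-1}$. We call $x$ *adapted* to $\theta$ if $\theta$ and $\psi_x$ agree on $H_\theta\cap xUx^{-1}$. We prove:

**Intertwining Theorem.**

1. *Let $\theta$ be a semisimple character in $G$, and put $t=t(\theta)$. The set $D(t)=\Delta\cdot\det I_G(\theta)$ is an open subgroup of finite index in $F^\times$, depending only on $[t]$. Elements adapted to $\theta$ exist, and their determinants lie in a single coset $w(\theta)\in F^\times/D(t)$.*
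2. *For semisimple characters $\theta_1,\theta_2$, the restrictions $\theta_1',\theta_2'$ intertwine in $G'$ if and only if $[t(\theta_1)]=[t(\theta_2)]$ and $w(\theta_1)=w(\theta_2)$.*
3. *Every pair $([t],w)$, with $w\in F^\times/D(t)$, arises from some $\theta$.*

For $\Delta=F^\times$, this is the theorem of [5] and [14], on which the proof relies.

Helm, Kurinczuk, Skodlerack and Stevens [12] showed that the intertwining classes in $G$ index the blocks of $G$ over $\overline{\mathbb Z}[1/p]$. For $G'$, this can fail when $p$ divides $n$, and the characters $\theta'$ have to be refined. The group $H_\theta$ lies in the pro-$p$ radical $K_\theta$ of a parahoric subgroup of $G$. A *refinement* of $\theta$ is an irreducible representation of $K_\theta\cap G'$ containing $\theta'$. Let $X(t)$ be the group of $\chi\in X$ that fix every cuspidal representation whose endo-class occurs in $t$. This is a finite group, computed in §2. Let $N(t)\subset F^\times$ be its common kernel, and put $R_0=\mathbb Z[1/p,\mu_{p^\infty}]$.

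**Block Theorem.** *For every commutative $R_0$-algebra $R$, the category of smooth $R$-representations of $G'$ decomposes as*
$$\mathrm{Rep}_R\,G'=\prod_{[t]}\ \prod_{a\in F^\times/N(t)}\mathrm{Rep}_R([t],a).$$

1. *If $R_0\subset R\subset\overline{\mathbb Z}[1/p]$, every factor is indecomposable.*
2. *If $\xi$ is a refinement, the complex representation of $G'$ compactly induced by $\xi$ lies in a single factor, and all factors arise in this way. Two refinements intertwine in $G'$ if and only if they give the same factor.*
3. *We have $N(t)\subset D(t)$. The factors given by the refinements of $\theta$ are the $([t(\theta)],a)$ with $a\subset w(\theta)$.*

Types for complex representations of $\mathrm{SL}_n(F)$ were constructed by Bushnell and Kutzko [7] and by Goldberg and Roche [10]. When $p>n$, Cui [8] found the blocks in characteristic $\ell\neq p$, and the blocks over $\overline{\mathbb Z}[1/p]$ are a case of the results of Dat and Fintzen [9] on tame groups. To our knowledge, neither theorem above was known for $\mathrm{SL}_n(F)$ with general $p$. We do not treat inner forms, and we do not claim that refinements are types.

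The method is to read central idempotents of $G'$ from Whittaker integrals, and several ingredients are borrowed. Lemma 4 is the mirabolic argument of Gelfand and Kazhdan (see [2], §5), with general coefficients. Normalizing an isomorphism $\pi\to\chi\pi$ by a Whittaker functional is standard in automorphic induction [13]. The control of the Bernstein centre by Whittaker models comes from [4] and, integrally, from Helm [11]. Compatibility of simple characters with the $\psi_x$ is studied in [15]. The step we believe to be new is the support property of Proposition 2, which ties these idempotents to the groups $K_\theta$.

## 1. A review of semisimple characters

Representations are smooth, and complex unless a ring is named. Let $\mathcal H$ and $\mathcal H'$ be the spaces of locally constant, compactly supported complex functions on $G$ and $G'$. The groups act by left translation. An irreducible representation $\rho$ of a compact open subgroup gives an idempotent $e_\rho$ for convolution. We write $\mathcal B(G)$ for the set of inertial classes of cuspidal data, and $\vartheta(\sigma)$ for the endo-class of an irreducible cuspidal representation $\sigma$.

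Our semisimple characters are the *full* ones of [14], trivial characters included. We regard the underlying stratum $[\Lambda,m,0,\beta]$ as part of the data. The algebra $F[\beta]=\prod E_i$ is a product of fields and splits $F^n$ as $\bigoplus V^i$. Let $B$ be the centralizer of $\beta$ in $\mathrm M_n(F)$, and let $\mathfrak p_{\mathfrak a}$ be the radical of the hereditary order $\mathfrak a$ of $\Lambda$. We have groups
$$H_\theta=H^1(\beta,\Lambda)\ \subset\ J_\theta=J^1(\beta,\Lambda)\ \subset\ K_\theta=1+\mathfrak p_{\mathfrak a}.$$

We use four known facts. They hold for all $p$: the hypothesis $p\ne2$ in [18] and [19] concerns classical groups.

**(A)** ([18], §3; [17], §5.) We have $I_G(\theta)=J_\theta B^\times J_\theta$ and $K_\theta\cap B^\times\subset J_\theta$. The group $J_\theta$ normalizes $\theta$, and the pairing $\theta([x,y])$ on $J_\theta/H_\theta$ is nondegenerate. Consequently
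$$e_\theta*C^\infty(K_\theta)*e_\theta=e_\theta*C^\infty(J_\theta)$$
is a full matrix algebra, and exactly one irreducible representation of $K_\theta$ contains $\theta$.

**(B)** ([6], Introduction, no. 5.) Let $\Theta$ be an endo-class of degree $d$. The simple characters of class $\Theta$ in $\mathrm{GL}_d(F)$ form one conjugacy class. Let $\theta$ be one of them, with field $E=F[\beta]$. Its normalizer is $E^\times J_\theta$. Every irreducible cuspidal representation of $\mathrm{GL}_d(F)$ of endo-class $\Theta$ contains $\theta$ and is compactly induced from $E^\times J_\theta$. For a character $\chi$ of $F^\times$, the twist $\chi\theta$ is again simple ([7], I, Appendix), and we denote its endo-class by $\chi\Theta$.

**(C)** ([19], §§5.1–5.2.) Choose $E_i$-bases of the $V^i$ that split $\Lambda$. The lines they span give a decomposition $F^n=\bigoplus_{j=1}^sV_j$, with stabilizer $M$. The groups $H_\theta$ and $J_\theta$ have Iwahori decompositions relative to any parabolic subgroup with Levi component $M$, and $\theta$ is trivial on the unipotent factors. On $H_\theta\cap M$ we have $\theta=\bigotimes\theta_j$, where $\theta_j$ is a simple character in $\mathrm{GL}(V_j)$ whose endo-class $\Theta_j$ has degree $\dim_FV_j$. Moreover $J_\theta\cap M=\prod J_{\theta_j}$, and $t(\theta)=\sum_j\Theta_j$.

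**(D)** ([14], Theorem 12.9; [12], Theorem 1.1.) The endo-parameters of semisimple characters in $G$ are exactly the formal sums of endo-classes of total degree $n$. An irreducible representation $\pi$ of $G$ contains a semisimple character, and all those it contains have the same endo-parameter $t(\pi)$. If $\pi$ has cuspidal support $\{\sigma_k\}$, with $\sigma_k$ a representation of $\mathrm{GL}_{n_k}(F)$, then
$$t(\pi)=\sum_k\frac{n_k}{\deg\vartheta(\sigma_k)}\,\vartheta(\sigma_k).$$
Let $\mathfrak S(t)\subset\mathcal B(G)$ be the finite set of inertial classes with endo-parameter $t$. The Bernstein projector attached to $\mathfrak S(t)$ is defined over $R_0$, and it is a primitive idempotent of the centre of $\mathrm{Rep}_{\overline{\mathbb Z}[1/p]}G$.

In the situation of (B), put $d(\Theta)=\det(E^\times J_\theta)$. This is an open subgroup of finite index in $F^\times$. Twisting does not change the normalizer of $\theta$, so $d(\chi\Theta)=d(\Theta)$.

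**Lemma 1.** *In the notation of (C), $\det I_G(\theta)=\prod_jd(\Theta_j)$. Hence $D(t)$ is an open subgroup of finite index in $F^\times$, depending only on $[t]$.*

*Proof.* By (A), $\det I_G(\theta)=\det J_\theta\cdot\det B^\times$. By (C), $\det J_\theta=\prod\det J_{\theta_j}$. Finally, $\det B^\times=\prod_i\mathrm N_{E_i/F}(E_i^\times)$. ∎

## 2. Self-twists

For an irreducible representation $\pi$ of a general linear group, put $X(\pi)=\{\chi\in X:\chi\pi\cong\pi\}$. Call a cuspidal representation $\sigma=\bigotimes\sigma_k$ of a Levi subgroup *separated* if $\sigma_k$ is the twist of a unitary representation by $|\det|^{s_k}$, for real numbers $s_k$ that differ pairwise by more than $1$. Every $\sigma$ has a separated unramified twist.

**Lemma 2.**

1. *If $\pi$ is an irreducible representation of $G$, then $\pi|_{G'}$ is semisimple of finite length, and $\dim\mathrm{End}_{G'}(\pi)=|X(\pi)|$.*
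2. *If $\sigma$ is separated, the representation $\pi$ parabolically induced by $\sigma$ is irreducible and independent of the parabolic subgroup. It satisfies $X(\pi)=\bigcap_kX(\sigma_k)$.*

*Proof.* The restriction of $\pi$ to $\mathrm{SL}_n(F)$ is semisimple of finite length, and its endomorphism algebra is the direct sum of the non-zero spaces $\mathrm{Hom}_G(\pi,\chi\pi)$, for $\chi$ a character of $F^\times$ ([7], I, §1; [20], §2). Such a line commutes with $G'$ exactly when $\chi\in X$. The restriction to $G'$ has finite length and $G'$ is normal, so that restriction is semisimple. This gives (1).

The first assertion of (2) is in [3], §4. If $\chi\in X(\pi)$, then $\chi^n=1$, so twisting by $\chi$ permutes the $\sigma_k$ and preserves the exponents $s_k$. It therefore fixes each $\sigma_k$. The opposite inclusion is clear. ∎

We recall the Ramification and Tame Parameter Theorems of [6], together with §1 of that paper. An endo-class $\Theta$ corresponds to the orbit, under the Weil group $\mathcal W_F$, of an irreducible representation $\alpha$ of the wild inertia group $\mathcal P_F$. The stabilizer of $\alpha$ is $\mathcal W_T$, for a finite tame extension $T/F$, and $\alpha$ extends to a representation $\rho$ of $\mathcal W_T$. The Langlands parameters of the cuspidal representations of endo-class $\Theta$ are the representations $\mathrm{Ind}_{T/F}(\rho\otimes\tau)$, with $\tau$ irreducible and tamely ramified. Also, $\deg\Theta=[T:F]\dim\alpha$.

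It follows that $\vartheta(\chi\sigma)=\chi\vartheta(\sigma)$ for all cuspidal $\sigma$, and so $t(\chi\pi)=\chi t(\pi)$. Writing $\chi_T=\chi\circ\mathrm N_{T/F}$, we define
$$X(\Theta)=\{\chi\in X:\chi_T\otimes\rho\cong\rho\}.$$

**Lemma 3.** *If $\sigma$ is cuspidal of endo-class $\Theta$, then $X(\Theta)\subset X(\sigma)$. Equality holds for some cuspidal representation $\sigma$ of $\mathrm{GL}_d(F)$ of endo-class $\Theta$, where $d=\deg\Theta$.*

*Proof.* The inclusion is immediate from the form of the parameter. For a tame character $\tau$ of $\mathcal W_T$, let $\sigma_\tau$ be the representation of $\mathrm{GL}_d(F)$ with parameter $\mathrm{Ind}_{T/F}(\rho\otimes\tau)$.

Let $Y$ be the group of $\chi\in X$ such that $\chi\otimes\alpha\cong\alpha^g$ for some $g\in\mathcal W_F$. Since $\alpha$ and $\chi\otimes\alpha$ have the same stabilizer, $g$ normalizes $\mathcal W_T$. It so defines an element $c(\chi)$ of $\mathrm{Aut}(T|F)$. The map $c$ is a homomorphism and depends only on $\chi|_{\mathcal P_F}$, so its image $\Gamma$ is a $p$-group. The extension $T/T^\Gamma$ is tame, hence unramified. Thus $\Gamma$ is cyclic and acts faithfully on the group $\mu_T$ of roots of unity in $T$ of order prime to $p$.

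Comparing $\mathcal P_F$-isotypic components, we see that $\chi\in X(\sigma_\tau)$ if and only if $\chi\in Y$ and
$$(\rho\otimes\tau)^{c(\chi)}\cong\chi_T\otimes\rho\otimes\tau .$$
In particular, $X(\sigma_\tau)\cap\ker c=X(\Theta)$. This finishes the proof when $\Gamma$ is trivial.

Otherwise, take $\gamma\in\Gamma$ of order $p$, and choose $\tau$ so that $\lambda=\tau^\gamma\tau^{-1}|_{\mu_T}$ is non-trivial. Suppose that both $X(\sigma_1)$ and $X(\sigma_\tau)$ are larger than $X(\Theta)$. They then contain elements $\chi_1$ and $\chi_2$, respectively, with $c(\chi_i)=\gamma$. The character $\tau^\gamma\tau^{-1}(\chi_1\chi_2^{-1})_T$ fixes $\rho$. Its order divides $\dim\rho$, a power of $p$, so it is trivial on $\mu_T$. Therefore $\lambda$ is $\gamma$-invariant, and $\lambda^p=\prod_{i=0}^{p-1}\lambda^{\gamma^i}=1$. This forces $\lambda=1$, a contradiction. ∎

For a non-empty subset $\mathfrak S$ of $\mathcal B(G)$, let $X(\mathfrak S)$ be the group of $\chi\in X$ such that $\chi\sigma\cong\sigma$ for all cuspidal data $(M,\sigma)$ with class in $\mathfrak S$. It is finite by Lemma 2(1), and is unchanged when $\mathfrak S$ is twisted. Let $N(\mathfrak S)\subset F^\times$ be its common kernel. Lemma 3 gives
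$$X(t)=X(\mathfrak S(t))=\bigcap_{\Theta\text{ occurring in }t}X(\Theta).$$

**Proposition 1.** *For each endo-parameter $t$, there is an irreducible representation $\pi_t$ of $G$ with $t(\pi_t)=t$ and $X(\pi_t)=X(t)$, such that $\chi\pi_t$ contains every semisimple character of endo-parameter $\chi t$, for every $\chi\in X$.*

*Proof.* Write $t=\Theta_1+\dots+\Theta_s$, with repetitions. Lemma 3 provides cuspidal representations $\sigma_j$ of $\mathrm{GL}_{\deg\Theta_j}(F)$, of endo-class $\Theta_j$, with $X(\sigma_j)=X(\Theta_j)$. After unramified twists, $\sigma=\bigotimes\sigma_j$ is separated. Let $\pi_t$ be the induced representation. By Lemma 2, $X(\pi_t)=X(t)$.

Let $t(\theta)=\chi t$. Take $M$ and the $\theta_j$ as in (C), numbered so that $\theta_j$ has class $\chi\Theta_j$. We may realize $\chi\pi_t$ as $\mathrm{Ind}_P^G\,\chi\sigma$, for a parabolic subgroup $P$ with Levi component $M$. By (B), $\chi\sigma$ has a non-zero vector $v$ transforming under $H_\theta\cap M$ by $\theta$. By (C), it transforms in the same way under $H_\theta\cap P$. There is therefore a function in the induced space, supported on $PH_\theta$, with value $\theta(h)v$ at $h\in H_\theta$. This function transforms by $\theta$. ∎

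## 3. Whittaker integrals

We normalize Haar measures on unipotent groups to take values in $\mathbb Z[1/p]$. Let $C$ be an $R_0$-module and $f\in C_c^\infty(G',C)$. For $x,y\in G$ with $xy\in G'$, put
$$W_f(x,y)=\int_Uf(xuy)\,\psi(u)\,du .$$
Everything in this section applies in particular to $G'=G$. Let $v_1$ be the first standard basis vector of $F^n$.

**Lemma 4.** *Suppose $f(g)\ne0$, and let $v\in F^n$ be non-zero. There exists $h\in G$ such that $hv_1=v$ and $W_f(gh,h^{-1})\neq0$.*

*Proof.* Let $Q_n$ be the stabilizer of $v_1$ in $G$, and put $Q_n^1=Q_n\cap\mathrm{SL}_n(F)$. Choose $h_0$ with $h_0v_1=v$, and consider the function $q\mapsto f(gh_0qh_0^{-1})$ on $Q_n^1$. We are reduced to the following assertion: *if $\phi\in C_c^\infty(Q_n^1,C)$ satisfies*
$$\int_U\phi(huh^{-1})\psi(u)\,du=0\quad\text{for all }h\in Q_n,$$
*then $\phi(1)=0$.*

We use induction on $n$, the case $n=1$ being trivial. Write $Q_n=\mathrm{GL}_{n-1}(F)\ltimes U_0$, where $U_0\cong F^{n-1}$ is the unipotent group of the first row. Then $U=U_{n-1}U_0$, where $U_{n-1}$ is the upper unipotent subgroup of $\mathrm{GL}_{n-1}(F)$. The group $\mathrm{GL}_{n-1}(F)$ is transitive on the non-trivial characters of $U_0$, and the stabilizer of $\psi|_{U_0}$ is $Q_{n-1}$. For $h\in\mathrm{GL}_{n-1}(F)$, define
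$$\phi_h(q)=\int_{U_0}\phi(hqbh^{-1})\psi(b)\,db,\qquad q\in Q^1_{n-1}.$$
For $k\in Q_{n-1}$, the substitution $b\mapsto kbk^{-1}$ shows that $\int_{U_{n-1}}\phi_h(kuk^{-1})\psi(u)\,du$ is a power of $p$ times
$$\int_U\phi\big(hk\,u\,(hk)^{-1}\big)\psi(u)\,du=0.$$
By induction, $\phi_h(1)=0$ for all $h$. So the Fourier transform of $\phi|_{U_0}$ vanishes at every non-trivial character of $U_0$.

The function $\phi|_{U_0}$ is supported on a lattice $L$ and is invariant under a sublattice $L'$. Every character of the $p$-group $L/L'$ extends to a non-trivial character of $U_0$. Fourier inversion on $L/L'$, which is valid over $R_0$, gives $\phi|_{U_0}=0$. ∎

**Proposition 2.** *Let $f\in\mathcal H'$.*

1. *If $W_f=0$, then $f=0$.*
2. *If $W_f$ takes values in a ring $R$, with $R_0\subset R\subset\mathbb C$, then so does $f$.*
3. *Let $K=1+\mathfrak p_{\mathfrak a}$, for a hereditary order $\mathfrak a$. Suppose $f_0\in\mathcal H'$ is supported in $K$, and that $W_f$ vanishes wherever $W_{f_0}$ does. Then $f$ is supported in $K$.*

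*Proof.* Parts (1) and (2) follow from Lemma 4, with $C=\mathbb C$ and $C=\mathbb C/R$.

For (3), suppose $f(g)\ne0$, and take $v\ne0$. Lemma 4 gives $h$ such that $hv_1=v$ and $W_{f_0}(gh,h^{-1})\ne0$. Thus $g\cdot hUh^{-1}$ meets $K$. Since $hUh^{-1}$ fixes $v$, we get $gv\in Kv$, that is, $(g-1)v\in\mathfrak p_{\mathfrak a}v$. This holds for all $v$. Hence $g-1$ maps each lattice in the chain of $\mathfrak a$ into the next, and $g\in K$. ∎

## 4. Central idempotents

For $\mathfrak S\subset\mathcal B(G)$, let $\mathcal H_{\mathfrak S}$ be the corresponding Bernstein component of $\mathcal H$ [1]. The projection $e_{\mathfrak S}$ onto it commutes with left and right translations.

**Proposition 3.** *Let $\mathfrak s\in\mathcal B(G)$ and $\chi\in X(\mathfrak s)$. There is a unique linear operator $A_\chi$ on $\mathcal H_{\mathfrak s}$ such that*
$$W_{A_\chi f}(x,y)=\chi(x)\,W_f(x,y),\qquad x,y\in G .$$

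*Proof.* Uniqueness follows from Proposition 2(1). Call a representation of $G$ *good* if it admits a linear endomorphism $A$ which satisfies $Ag=\chi(g)gA$, for $g\in G$, and induces the identity on the $(U,\psi)$-coinvariants. Direct sums of good representations are good. So are direct summands: one composes $A$ with the inclusion and the projection.

Let $(M,\sigma)$ represent $\mathfrak s$, with $M$ block diagonal, and let $P$ be the lower block triangular group with Levi component $M$. Let $M^\circ$ be generated by the compact subgroups of $M$. Put
$$\tilde\sigma=\sigma\otimes\mathbb C[M/M^\circ],\qquad \Pi=\mathrm{Ind}_P^G\,\tilde\sigma .$$
By Bernstein's theorem ([16], VI.10), $\Pi$ generates the category $\mathrm{Rep}_{\mathfrak s}G$. We show that $\Pi$ is good.

There is an automorphism $S$ of the space of $\sigma$ with $S\sigma(m)=\chi(m)\sigma(m)S$. The $(U\cap M,\psi)$-coinvariants of $\sigma$ have dimension one ([2], §5), so we may scale $S$ to act trivially on them. For $\varphi\in\Pi$, set
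$$(A\varphi)(g)=\chi(g)^{-1}(S\otimes1)\varphi(g).$$
Then $A\varphi\in\Pi$ and $Ag=\chi(g)gA$.

Let $U^M$ be the unipotent radical of the parabolic subgroup opposite to $P$. By Rodier's theorem ([3], 5.2; [4], §2), the functions supported in $PU^M$ have the same $(U,\psi)$-coinvariants as $\Pi$. Integration over $U^M$ against $\psi^{-1}$ identifies these coinvariants with $\tilde\sigma_{U\cap M,\psi}$. As $\chi$ is trivial on $U^M$, the operator $A$ induces $S\otimes1=1$ on this space. So $\Pi$ is good.

The representation $\mathcal H_{\mathfrak s}$ is projective, hence a summand of a direct sum of copies of $\Pi$. It is therefore good, say with operator $A_\chi$. The functional $f\mapsto W_f(1,y)$ factors through the $(U,\psi)$-coinvariants, and $W_f(x,y)=W_{x^{-1}f}(1,y)$. The relation $x^{-1}A_\chi=\chi(x)A_\chi x^{-1}$ now gives the formula. ∎

Proposition 2(1) shows that $A_\chi$ commutes with right translations.

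Let $\mathfrak S$ be a non-empty finite subset of $\mathcal B(G)$. Let $X\mathfrak S$ be the union of its twists, and put $\varepsilon=e_{X\mathfrak S}$. For $\chi\in X(\mathfrak S)$, the operator $A_\chi$ is defined on all of $\varepsilon\mathcal H$. For $a\in F^\times/N(\mathfrak S)$, set
$$\varepsilon_a=|X(\mathfrak S)|^{-1}\sum_{\chi\in X(\mathfrak S)}\chi(a)^{-1}A_\chi\,\varepsilon .$$
If $\mathbf 1_a$ is the characteristic function of the coset $a$, then
$$W_{\varepsilon_af}(x,y)=\mathbf 1_a(\det x)\,W_{\varepsilon f}(x,y).\tag{4.1}$$
By Proposition 2(1), the $\varepsilon_a$ are orthogonal idempotents with sum $\varepsilon$. They commute with right translations, and
$$g\,\varepsilon_a=\varepsilon_{a\det g}\,g,\qquad g\in G.\tag{4.2}$$
Multiplication of functions by an element of $X$ commutes with $\varepsilon$, because $X\mathfrak S$ is stable under twisting. By (4.1), it also commutes with each $\varepsilon_a$.

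For $R\supset R_0$, let $\mathfrak Z_R(G')$ be the centre of $\mathrm{Rep}_RG'$. It is the ring of endomorphisms of $C_c^\infty(G',R)$ that commute with left and right translations.

**Lemma 5.** *Via the restriction map $\mathcal H\to\mathcal H'$, the operators $\varepsilon$ and $\varepsilon_a$ induce idempotents of $\mathfrak Z_{\mathbb C}(G')$, denoted by the same letters. They have the following properties.*

1. *Formula (4.1) holds for $f\in\mathcal H'$ and $xy\in G'$.*
2. *On any representation of $G$, the element $\varepsilon$ acts as $e_{X\mathfrak S}$, and (4.2) holds.*
3. *Let $R_0\subset R\subset\mathbb C$. If $e_{X\mathfrak S}$ is defined over $R$, then $\varepsilon$ and the $\varepsilon_a$ lie in $\mathfrak Z_R(G')$.*

*Proof.* Restriction is surjective, also on $R$-valued functions. Suppose $f\in\mathcal H$ vanishes on $G'$. The group $X$ separates the points of $G/G'$, and $f$ has compact support. So there is a finite product $\phi$ of functions $(\chi-c)/(1-c)$, with $\chi\in X$ and $c\ne1$, such that $\phi f=0$. We have $\phi=1$ on $G'$ and $\phi\,\varepsilon_af=\varepsilon_a(\phi f)=0$. Thus $\varepsilon_af$ vanishes on $G'$, and $\varepsilon_a$ descends to $\mathcal H'$. By (4.2), the resulting operator commutes with $G'$ on both sides. Part (1) is then clear.

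The $G'$-maps $\mathcal H\to\mathcal H'$, obtained by translating on the right and then restricting, are jointly injective. They commute with the operators $\varepsilon_a$. So the element $\varepsilon_a$ of $\mathfrak Z_{\mathbb C}(G')$ acts on $\mathcal H|_{G'}$ as the original operator. Every representation of $G$ is a quotient of a direct sum of copies of $\mathcal H$, and (2) follows.

Part (3) follows from (4.1) and Proposition 2(2). ∎

## 5. The Block Theorem

Let $R$ be a ring with $\overline{\mathbb Z}[1/p]\subset R\subset\mathbb C$. By an *$R$-block* of $G$ we mean a minimal non-empty subset $\mathfrak S$ of $\mathcal B(G)$ such that $e_{\mathfrak S}$ is defined over $R$. By (D), the $R$-blocks partition each finite set $\mathfrak S(t)$. They index the indecomposable factors $\mathrm{Rep}_R(\mathfrak S)$ of $\mathrm{Rep}_RG$.

Every character of $F^\times$ is the product of an unramified character and one of finite order. Hence $X$ permutes the $R$-blocks, and $e_{X\mathfrak S}$ is defined over $R$. We prove a more general form of part (1) of the Block Theorem.

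**Theorem 1.** *Let $\mathfrak S$ be an $R$-block of $G$. The elements $\varepsilon_a$, for $a\in F^\times/N(\mathfrak S)$, are primitive idempotents of $\mathfrak Z_R(G')$. As $\mathfrak S$ ranges over the $R$-blocks modulo $X$, they give the block decomposition of $\mathrm{Rep}_RG'$.*

*Proof.* Let $z\in\mathfrak Z_R(G')$ be a non-zero idempotent with $z\varepsilon=z$. We first show that $zV\ne0$ for every non-zero $V$ in $\mathrm{Rep}_R(\mathfrak S)$.

Let $V$ be any $R$-representation of $G$. The operators $z^g=gzg^{-1}$ are $G'$-endomorphisms of $V$. They therefore commute with $z$, and so with each other. For $v\in V$, the map $g\mapsto z^gv$ is locally constant and factors through the compact group $G/F^\times G'$. It thus has finitely many values $z^{g_1}v,\dots,z^{g_k}v$. Put
$$V_0=\bigcap_g\ker z^g,\qquad V_1=\sum_gz^gV.$$
The vector $v_0=\prod_i(1-z^{g_i})v$ lies in $V_0$, and $v-v_0\in V_1$. Any element of $V_1$ is killed by a finite product of operators $1-z^g$, so $V_0\cap V_1=0$. The decomposition $V=V_0\oplus V_1$ is $G$-stable and functorial in $V$.

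Since $\mathrm{Rep}_R(\mathfrak S)$ is indecomposable, either $V_0=0$ for all its objects or $V_1=0$ for all of them. In the second case, $z$ kills $\mathcal H_{\mathfrak S}$. It then kills each $\mathcal H_{\chi\mathfrak S}$, $\chi\in X$, since these are isomorphic to $\mathcal H_{\mathfrak S}$ over $G'$. So it kills $\varepsilon\mathcal H'$, and $z=0$. This contradiction proves our first claim.

Now let $\pi$ be an irreducible complex representation of $G$ with inertial support in $\mathfrak S$. By the claim, a family of non-zero orthogonal idempotents dividing $\varepsilon$ has at most as many members as the length of $\pi|_{G'}$. So $\varepsilon=z_1+\dots+z_r$, with the $z_i$ primitive, and $\pi=\bigoplus z_i\pi$ with every summand non-zero.

The group $G$ permutes the $z_i$ by conjugation. The action is transitive because $\pi$ is irreducible. The stabilizer $G_1$ of $z_1$ contains $G'$, so it is normal of index $r$. It is open, since it contains the stabilizer of any non-zero vector of $z_1\pi$. If $\chi$ is a character of $G/G_1$, the operator acting on $gz_1\pi$ as the scalar $\chi(g)$ is an isomorphism $\pi\to\chi\pi$.

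This holds for every such $\pi$. By Lemma 2(2), all $r$ characters of $G/G_1$ lie in $X(\mathfrak S)$, so $r\le|X(\mathfrak S)|$. On the other hand, the $|X(\mathfrak S)|$ orthogonal idempotents $\varepsilon_a$ are conjugate and have sum $\varepsilon\ne0$. They are therefore non-zero, and so primitive.

Finally, every $f\in\mathcal H'$ is the finite sum of its images under the $\varepsilon_a$, as $\mathfrak S$ and $a$ vary. This gives the decomposition. ∎

*Remark.* One may take $R=\overline{\mathbb Z}_\ell$, for $\ell\ne p$, by means of an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Theorem 1 then derives the $\ell$-adic blocks of $\mathrm{SL}_n(F)$ from those of $\mathrm{GL}_n(F)$, for all $p$.

We now take $\mathfrak S=\mathfrak S(t)$, and write $\varepsilon_t$ and $\varepsilon_{t,a}$ for the idempotents. They depend only on $[t]$ and $a$. By (D) and Lemma 5, they are defined over $R_0$, and so over any $R_0$-algebra $R$. We define $\mathrm{Rep}_R([t],a)$ to be the factor cut out by $\varepsilon_{t,a}$.

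The product decomposition in the Block Theorem follows. So does part (1), by (D) and Theorem 1: an idempotent that is primitive over $\overline{\mathbb Z}[1/p]$ is primitive over any subring where it is defined.

**Proposition 4.** *Let $\xi$ be a refinement of $\theta$, and put $t=t(\theta)$.*

1. *There is exactly one $a=a(\xi)$ with $\varepsilon_{t,a}e_\xi\ne0$, and $\varepsilon_{t,a(\xi)}e_\xi=e_\xi$.*
2. *There exists $x\in G$ such that $\xi$ contains the restriction of $\psi_x$ to $K_\theta\cap xUx^{-1}$. Any such $x$ satisfies $\det x\in a(\xi)$.*

*Proof.* Put $K'=K_\theta\cap G'$. Every irreducible quotient of $\mathcal H*e_\theta$ contains $\theta$. By (D), it follows that $e_\theta\in\mathcal H_{\mathfrak S(t)}$. The restriction of $e_\theta$ to $G'$ is a non-zero multiple of $e_{\theta'}$, so $\varepsilon_te_{\theta'}=e_{\theta'}$. As $e_\xi$ lies in the two-sided ideal generated by $e_{\theta'}$, we get $\varepsilon_te_\xi=e_\xi$.

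By (4.1) and Proposition 2(3), each function $\varepsilon_{t,a}e_\xi$ is supported in $K'$. It is invariant under conjugation by $K'$ and fixed by convolution with $e_\xi$. It is therefore a scalar multiple of $e_\xi$. The scalars are $0$ or $1$, and their sum is $1$. This proves (1).

The number $W_{e_\xi}(x,x^{-1})$ is a positive multiple of the multiplicity of $\psi_x$ in $\xi$. It is non-zero for some $x$, by Lemma 4 with $g=1$. When it is non-zero, (4.1) gives $\det x\in a(\xi)$. ∎

*Proof of part (2) of the Block Theorem.* By Proposition 4(1), the representation $\text{c-Ind}_{K'}^{G'}\xi$ lies in the factor $([t],a(\xi))$. By Proposition 4(2), conjugating $\theta$ and $\xi$ by $g\in G$ multiplies $a(\xi)$ by $\det g$. So all factors arise.

Let $\xi_i$ be a refinement of $\theta_i$, for $i=1,2$. If $\xi_1$ and $\xi_2$ intertwine in $G'$, there is a non-zero map between their compact inductions. They therefore give the same factor.

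Conversely, suppose both give the factor $([t],a)$. Write $t(\theta_i)=\chi_it$, with $\chi_i\in X$. By Proposition 1, $\chi_i\pi_t$ contains $\theta_i$. It therefore contains the unique irreducible representation of $K_{\theta_i}$ containing $\theta_i$. That representation contains $\xi_i$, by Mackey's formula for the restriction of $\mathrm{Ind}_{H_{\theta_i}}^{K_{\theta_i}}\theta_i$ to $K_{\theta_i}\cap G'$. Since $\chi_i$ is trivial on $G'$, both $\xi_1$ and $\xi_2$ occur in $\pi_t$. By Proposition 4(1), they occur in $\varepsilon_{t,a}\pi_t$.

By (4.2), all $|X(t)|$ summands $\varepsilon_{t,b}\pi_t$ of $\pi_t|_{G'}$ are non-zero. By Lemma 2(1), this restriction is semisimple, and its endomorphism algebra has dimension $|X(\pi_t)|=|X(t)|$. Each summand is therefore irreducible. Thus $\xi_1$ and $\xi_2$ occur in one irreducible representation of $G'$, and so they intertwine. ∎

Part (3) is contained in Proposition 5 below.

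## 6. The Intertwining Theorem

Let $\theta$ be a semisimple character, and put $t=t(\theta)$. An element $x$ is adapted to $\theta$ exactly when $W_{e_\theta}(x,x^{-1})\neq0$. Such elements exist, by Lemma 4.

**Proposition 5.** *We have $D(t)=N(t)\det J_\theta$. If $x$ is adapted to $\theta$, the cosets $a(\xi)$, for $\xi$ ranging over the refinements of $\theta$, are exactly the cosets of $N(t)$ contained in $\det x\cdot D(t)$.*

*Proof.* Let $\chi\in X(t)$ be trivial on $J_\theta$. By Propositions 3 and 2(3), applied in $G$, the function $A_\chi e_\theta$ is supported in $K_\theta$. The operator $A_\chi$ commutes with left and right translations by $J_\theta$. Hence $A_\chi e_\theta$ lies in the matrix algebra of (A) and is invariant under conjugation by $J_\theta$. It is central in that algebra, and so is a multiple of $e_\theta$. Evaluating the Whittaker integral at $(x,x^{-1})$, we find
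$$A_\chi e_\theta=\chi(x)\,e_\theta.\tag{6.1}$$

Take $g\in I_G(\theta)$, so that $f=e_\theta*\delta_g*e_\theta$ is non-zero. Since $A_\chi$ commutes with right translations, (6.1) gives $A_\chi f=\chi(x)f$. We may also write $f$ as an integral of left translates of $e_\theta$ by elements of $H_\theta g$. The relation $A_\chi h=\chi(h)hA_\chi$, for $h\in G$, then gives $A_\chi f=\chi(g)\chi(x)f$. Thus $\chi(g)=1$, and $\chi$ is trivial on $D(t)$.

Conversely, let $\chi$ be a character of $F^\times$ trivial on $D(t)$. It lies in $X$ and is trivial on $J_\theta$. By Lemma 1, it is trivial on $d(\Theta)$, for each $\Theta$ occurring in $t$. By (B), it fixes every cuspidal representation of $\mathrm{GL}_{\deg\Theta}(F)$ of endo-class $\Theta$. Lemma 3 gives $\chi\in X(t)$. The open subgroups $D(t)$ and $N(t)\det J_\theta$ thus have the same annihilator, and are equal.

The compact induction of $\theta'$ to $G'$ is the direct sum of those of the refinements of $\theta$, each with positive multiplicity. So the cosets $a(\xi)$ are the $a$ for which $\varepsilon_{t,a}e_{\theta'}\ne0$. On $\varepsilon_t\mathcal H$, we have $A_\chi=\sum_a\chi(a)\varepsilon_{t,a}$. Restricting (6.1) to $G'$ shows that $\chi(a(\xi))=\chi(x)$ for every $\chi$ trivial on $D(t)$. Therefore $a(\xi)\subset\det x\cdot D(t)$.

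Finally, conjugation by $j\in J_\theta$ permutes the refinements of $\theta$ and multiplies $a(\xi)$ by $\det j$. As $D(t)=N(t)\det J_\theta$, every coset of $N(t)$ in $\det x\cdot D(t)$ occurs. ∎

*Proof of the Intertwining Theorem.* Proposition 5 shows that $\det x\cdot D(t)$ does not depend on the adapted element $x$. With Lemma 1, this proves (1).

The characters $\theta_1'$ and $\theta_2'$ intertwine in $G'$ if and only if there is a non-zero map between their compact inductions. This happens exactly when some refinement of $\theta_1$ intertwines with some refinement of $\theta_2$. By part (2) of the Block Theorem and Proposition 5, that condition says that $[t(\theta_1)]=[t(\theta_2)]$ and that $w(\theta_1)$ and $w(\theta_2)$ contain a common coset of $N(t(\theta_1))$. Two cosets of $D(t(\theta_1))$ that meet are equal, so (2) follows.

Conjugating $\theta$ by $g\in G$ multiplies $w(\theta)$ by $\det g$. With (D), this proves (3). ∎

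*Example.* The intertwining class of $\theta'$ accounts for $(D(t):N(t))$ blocks. This number is a power of $p$, since $\det J_\theta$ is a pro-$p$ group. It equals $1$ when $p\nmid n$, because $X(t)$ has exponent dividing $n$. It can exceed $1$ otherwise.

To see this, take $G'=\mathrm{SL}_2(\mathbb Q_2)$. The splitting field of $x^4-2$ over $\mathbb Q_2$ has dihedral Galois group of order $8$. It is totally ramified, since its maximal abelian subextension is $\mathbb Q_2(\zeta_8)$. The two-dimensional irreducible representation $\rho$ of this group is therefore irreducible on wild inertia, and it is fixed by exactly four characters. If $t$ is the corresponding endo-class, then $|X(t)|=4$, so there are four blocks over $[t]$. But $D(t)$ contains the norm group of a quadratic extension, so there are at most two intertwining classes of characters $\theta'$ over $[t]$.

In both theorems, intertwining is detected by equality of invariants. We conclude:

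**Corollary.** *Let $G'$ be a closed subgroup of $\mathrm{GL}_n(F)$ containing $\mathrm{SL}_n(F)$. Intertwining in $G'$ is an equivalence relation on the restrictions of semisimple characters, and also on their refinements. The classes of refinements are in canonical bijection with the blocks of $\mathrm{Rep}_{\overline{\mathbb Z}[1/p]}\,G'$.*
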